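\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{A Short Proof of the Power Saving for Cohomological Automorphic Forms on $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Marshall's power saving, in the weight aspect, for the cohomology of congruence lattices in $SL(2,\C)$, with an explicit exponent. The proof lets $SL(2,\Z_p)$ act on the projective line over a cubic extension of $\Q_p$, where it has open orbits. This reduces the weight aspect directly to the principal congruence tower. The same idea gives a short proof of Fu's sharp unconditional bound for these lattices.
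\end{abstract}

\section{Introduction}

Let $\Gamma$ be a lattice in a semisimple Lie group and $\rho$ a finite dimensional representation of that group. The dimension of $H^i(\Gamma,\rho)$ is at most a constant times $\dim\rho$, and when there is no discrete series one expects it to be much smaller. The basic example is a congruence lattice in $SL(2,\C)$ with coefficients in $E_d=\Sym^d\otimes\overline{\Sym}^d$. Here the trace formula improves the trivial bound $d^2$ only to $d^2/\ln d$, as shown by Finis, Grunewald and Tirao \cite{FGT}.

The first power saving is due to Marshall \cite{M1}. It assumes a hypothesis on mod $p$ cohomology, and builds on the work of Calegari and Emerton \cite{CE1,CE2} on $p$-adic towers. Marshall later proved the unconditional bound $d^{5/3+\epsilon}$ using completed homology \cite{M2}, and Hu \cite{Hu} obtained $d^{3/2+\epsilon}$ using the mod $p$ representation theory of $GL_2(\Q_p)$. Fu \cite{Fu} reached the sharp bound $O(d)$ by microlocalising Iwasawa modules to completed enveloping algebras. Guerrero S\'anchez and Souza \cite{GS} extended this to nonarithmetic groups. They avoid completed homology, but rely on Fu's theorem on enveloping algebras.

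We shall prove the main theorem of \cite{M1} with none of this machinery. Apart from standard facts about arithmetic groups, the proof uses Shapiro's lemma, Lagrange interpolation and a count of monomials.

\subsection{Power Savings in the Weight Aspect}

Let $\Gamma\subset SL(2,\C)$ be a congruence lattice with trace field $F$ of degree $n$ and quaternion algebra $A$. As in \cite[\S 3]{M1}, we take $\Gamma$ to lie in the norm one group of its invariant quaternion algebra. The embeddings $\sigma_1,\ldots,\sigma_n$ of $F$ in $\C$ give homomorphisms $\sigma_i:\Gamma\to SL(2,\C)$, and for $d\in\Z_{\ge0}^n$ we put
\[
\rho_d=\bigotimes_{i=1}^n\Sym^{d_i}\circ\,\sigma_i,\qquad D=\dim\rho_d=\prod_{i=1}^n(d_i+1).
\]

Let $p$ be a prime that splits completely in $F$, and suppose that $A$ is split at the primes $\p_1,\ldots,\p_n$ above it. Localising a maximal order containing $\Gamma$ gives injections $\iota_i:\Gamma\to SL(2,\Z_p)$. By strong approximation \cite[\S 7.7]{MR}, the image of $\Gamma$ in $SL(2,\Z_p)^n$ has open closure. We write $G_m$ for the principal congruence subgroup of level $p^m$ in $SL(2,\Z_p)$, and $\Gamma(\prod\p_i^{k_i})$ for $\bigcap_i\iota_i^{-1}(G_{k_i})$. Implied constants may depend on $\Gamma$ and $p$, but never on $d$.

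\begin{theorem}\label{main}
Suppose that for each $i$,
\begin{equation}\label{hyp}
\dim H^1(\Gamma(p\p_i^k),\F_p)=o(p^{3k})\quad\text{as }k\to\infty.
\end{equation}
Then for all $d$,
\[
\dim H^1(\Gamma,\rho_d)\ll\frac{D}{\max_i(d_i+1)^{1/3}}\le D^{1-1/(3n)}.
\]
\end{theorem}

This is \cite[Theorem 2]{M1}, with $\delta=1/(3n)$ for every $p$, including $p=2$. That theorem is stated with $\prod d_i$ in place of $D$, which is equivalent when all $d_i$ are positive. For $SL(2,\Z[\sqrt{-2}])$ and $E_d$, the exponent $15/8$ obtained in \cite{M1} becomes $5/3$.

The saving in theorem \ref{main} is a power of the \emph{largest} weight. The unconditional results quoted above save a power of the smallest varying weight, so as stated they do not contain theorem \ref{main} when the $d_i$ have very different sizes. The strongest of them is the following, which we also reprove.

\begin{theorem}[Fu \cite{Fu}; see also \cite{GS}]\label{sharp}
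Without assuming (\ref{hyp}), we have
\[
\dim H^1(\Gamma,\rho_d)\ll\frac{D}{\min_i(d_i+1)}.
\]
\end{theorem}

\subsection{$p$-Congruence Towers}

Marshall's strategy, which we follow, is to realise $\Sym^k$ on polynomials and reduce the lattice of integer valued ones modulo $p$. He evaluates the polynomials at points of $\mathbb P^1(\Q_p)$. The stabiliser of such a point is a Borel subgroup, so he is led to the tower $\Gamma_0(\p^m)$, while (\ref{hyp}) concerns the tower $\Gamma(\p^m)$. Passing from one to the other is the hard part of \cite{M1}. It takes an inclusion-exclusion induction over a two parameter family of subgroups, using the commensurator of $\Gamma$.

We evaluate the polynomials instead on a disc in the unramified \emph{cubic} extension of $\Q_p$. A point of this disc satisfies no quadratic equation over $\Q_p$, so only scalar matrices fix it. Both the disc and the group have dimension three over $\Q_p$, and so the disc is essentially a copy of the group. As a result, $\Sym^k$ reduces modulo $p$ into the \emph{regular} representation of a principal congruence quotient of order about $k$ (proposition \ref{lattice}). The tower $\Gamma_0(\p^m)$ never appears.

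To our knowledge this use of a cubic point is new. The other ingredients are versions of known ones, and we prove them in the form we need. Lemma \ref{leftexact} is a simpler substitute for the closed and coclosed chains of \cite{M1}. Lemma \ref{harris} is a case of a theorem of Harris \cite{Ha}, proved by the usual passage to a graded ring (compare \cite{BLLS}), and the dichotomy it gives for towers is due to Calegari and Emerton \cite{CE2}. Lemma \ref{lagrange} belongs to the classical theory of $p$-adic interpolation \cite{Am}.

Section \ref{towers} treats the principal congruence tower, and section \ref{weights} completes the proof of theorem \ref{main}. Section \ref{uncond}, which is not needed for theorem \ref{main}, proves theorem \ref{sharp}.

\section{$p$-Congruence Towers}\label{towers}

Let $G=G_s$ for some $s\ge2$. For $m\ge2$, the logarithm is a bijection from $G_m$ to $p^m\mathfrak{sl}_2(\Z_p)$, so
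\begin{equation}\label{powers}
g\mapsto g^{p^j}\ \text{ is a bijection from $G_m$ to $G_{m+j}$.}
\end{equation}
We also have $G_m/G_{m+1}\simeq\F_p^3$ and $[G,G]\subset G_{2s}\subset G_{s+2}$.

\subsection{A Left Exact Approximation to $H^1$}

Let $\Delta$ be a finitely generated group, $I\subset\Z[\Delta]$ its augmentation ideal, and $\gamma\in\Delta$. Define a finitely generated $\Delta$-module by
\[
N=I/\Z[\Delta](\gamma-1)\ \oplus\ \Z[\Delta]/\Z[\Delta](\gamma-1).
\]
For a finite dimensional representation $V$ of $\Delta$ over any field, put
\[
h(V)=\dim\Hom_\Delta(N,V).
\]
Clearly $h$ is additive on direct sums, is unchanged by extending the field, and satisfies $h(V')\le h(V)$ for $V'\subset V$. If $V$ is defined over an unramified extension of $\Q_p$ and $L\subset V$ is a $\Delta$-stable lattice, then
\begin{equation}\label{reduce}
h(V)\le h(L/pL).
\end{equation}
Indeed, $\Hom_\Delta(N,L)$ is a lattice in $\Hom_\Delta(N,V)$, and its reduction injects into $\Hom_\Delta(N,L/pL)$.

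\begin{lemma}\label{leftexact}
$\dim H^1(\Delta,V)\le h(V)\le\dim H^1(\Delta,V)+2\dim V^\gamma$.
\end{lemma}

\begin{proof}
A homomorphism $\phi:I\to V$ is the same as a cocycle $c(g)=\phi(g-1)$. Hence $\Hom_\Delta(N,V)=Z\oplus V^\gamma$, where $Z$ is the space of cocycles vanishing at $\gamma$. The coboundary map and evaluation at $\gamma$ give an exact sequence
\[
V^\gamma\longrightarrow Z\longrightarrow H^1(\Delta,V)\longrightarrow V/(\gamma-1)V.
\]
Its outer terms have equal dimension, so $|\dim Z-\dim H^1(\Delta,V)|\le\dim V^\gamma$.
\end{proof}

\subsection{Growth of Coinvariants}

In the next lemma, $\F_p[G]$ is the ordinary group algebra.

\begin{lemma}\label{harris}
Let $M$ be a finitely generated $\F_p[G]$-module. If the coinvariants satisfy $\dim M_{G_m}=o(p^{3m})$, then $\dim M_{G_m}\ll p^{2m}$.
\end{lemma}

\begin{proof}
Let $J$ be the augmentation ideal, and let $\gr$ refer to $J$-adic filtrations. By (\ref{powers}) and the identity $g^{p^j}-1=(g-1)^{p^j}$, we have
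\begin{equation}\label{deep}
G_{s+j}\subset1+J^{p^j}.
\end{equation}
Choose $g_1,g_2,g_3\in G$ generating $G/G_{s+1}$. The homomorphism $g\mapsto g-1$ from $G$ to $J/J^2$ kills $G_{s+1}$, so the classes $x_i$ of $g_i-1$ generate $\gr\F_p[G]$. They commute, because $[G,G]\subset G_{s+2}\subset1+J^3$. Thus $\gr M$ is a graded module over the polynomial ring $S=\F_p[x_1,x_2,x_3]$, generated by finitely many elements $v_j$ of degree $0$.

Put $Q=p^{m-s}$. By (\ref{deep}), $M_{G_m}$ surjects onto $M/J^QM$. If some $v_j$ had zero annihilator in $S$, counting monomials of degree less than $Q$ would give $\dim M_{G_m}\ge Q^3/6$, contrary to assumption. So each $v_j$ is killed by a nonzero $f_j\in S$.

As $G/G_m$ is a finite $p$-group, $J$ acts nilpotently on $M_{G_m}$, and so $\dim M_{G_m}=\dim\gr(M_{G_m})$. The module $\gr(M_{G_m})$ is a quotient of $\gr M$, and it is killed by each $x_i^Q$ because $g_i^Q\in G_m$. Therefore
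\[
\dim M_{G_m}\le\sum_j\dim S/(f_j,x_1^Q,x_2^Q,x_3^Q)\le\sum_j\deg(f_j)\,Q^2.
\]
The last step holds because the $j$th quotient is spanned by the monomials that have all exponents less than $Q$ and are not divisible by the leading monomial of $f_j$.
\end{proof}

Let $R_m$ be the space of functions $G/G_m\to\F_p$, with $G$ acting by left translation.

\begin{prop}\label{tower}
Let $\iota:\Delta\to G$ have dense image, put $\Delta_m=\iota^{-1}(G_m)$, and define $h$ using an element $\gamma$ with $\iota(\gamma)\notin G_{s+1}$. If $\dim H^1(\Delta_m,\F_p)=o(p^{3m})$, then $h(R_m)\ll p^{2m}$.
\end{prop}

\begin{proof}
By (\ref{powers}), $\gamma$ has order $p^{m-s}$ in $G/G_m$, so $\dim R_m^\gamma=p^{2(m-s)}$. Shapiro's lemma gives $H^1(\Delta,R_m)=H^1(\Delta_m,\F_p)$, so $h(R_m)=o(p^{3m})$ by lemma \ref{leftexact}. If $M=\F_p[G]\otimes_{\Z[\Delta]}N$, then
\[
\Hom_\Delta(N,R_m)=\Hom_G(M,R_m)=\Hom(M_{G_m},\F_p).
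\]
Hence $h(R_m)=\dim M_{G_m}$, and lemma \ref{harris} applies.
\end{proof}

\section{Power Savings in the Weight Aspect}\label{weights}

\subsection{Reduction to Positive Characteristic}\label{cubic}

Let $K/\Q_p$ be the unramified cubic extension, with ring of integers $\OO$ and residue field $\F_q$, where $q=p^3$. Choose $\theta\in\OO$ whose reduction does not lie in $\F_p$, and put
\[
X=\theta+p^s\OO.
\]
For $m\ge s$, let $X_m$ be the set of classes of $X$ modulo $p^m$. Note that
\[
|X_m|=p^{3(m-s)}=|G/G_m|.
\]
For $g=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in G$, the action $gz=(az+b)/(cz+e)$ satisfies
\begin{equation}\label{mobius}
gz-z=\frac{b+(a-e)z-cz^2}{cz+e}.
\end{equation}
So $G$ preserves $X$, and $G/G_m$ acts on $X_m$.

If $z\in X$, then $1,z,z^2$ is a $\Z_p$-basis of $\OO$. By (\ref{mobius}), $gz\equiv z\pmod{p^m}$ therefore holds exactly when $g$ is a scalar $a$ modulo $p^m$. The conditions $a^2\equiv1\pmod{p^m}$ and $a\equiv1\pmod{p^2}$ leave at most two choices for $a$ (only one if $p$ is odd). Stabilisers in $G/G_m$ thus have order at most two, and so
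\begin{equation}\label{orbits}
\text{$G/G_m$ has at most two orbits on $X_m$.}
\end{equation}

\begin{lemma}\label{lagrange}
Let $Y\subset X$ be a set of representatives for $X_m$, and for $y\in Y$ put
\[
\ell_y(z)=\prod_{y'\in Y,\ y'\ne y}\frac{z-y'}{y-y'}.
\]
Then $\ell_y(X)\subset\OO$, and on $X$ the reduction of $\ell_y$ modulo $p$ is the characteristic function of $y+p^m\OO$.
\end{lemma}

\begin{proof}
Let $z\in X$ have representative $y_0$. As $y'$ runs over $Y\setminus\{y_0\}$, the differences $z-y'$ run over the nonzero classes of $p^s\OO/p^m\OO$. So the product $\prod_{y'\ne y_0}|z-y'|$ is a constant independent of $z$. Taking $z=y$ shows that this constant is also the absolute value of the denominator of $\ell_y$. For $y\ne y_0$ it follows that
\[
|\ell_y(z)|=\frac{|z-y_0|}{|z-y|}<1.
\]
Since $\sum_y\ell_y=1$, we also have $\ell_{y_0}(z)\equiv1\pmod p$.
\end{proof}

\begin{prop}\label{lattice}
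If $0\le k<p^{3(m-s)}$, then $\Sym^k(K^2)$ contains a $G$-stable lattice $L$ such that $L/pL$ embeds $G$-equivariantly in $(R_m\otimes\F_q)^{\oplus2}$.
\end{prop}

\begin{proof}
Realise $\Sym^k(K^2)$ on the polynomials $f\in K[z]$ of degree at most $k$, with
\[
(g^{-1}f)(z)=(cz+e)^kf(gz).
\]
Let $L$ consist of those $f$ with $f(X)\subset\OO$. It is $G$-stable and contains $1,z,\ldots,z^k$. Because $k<|Y|$, every $f\in L$ equals $\sum_yf(y)\ell_y$. This shows that $L$ is a lattice and, by lemma \ref{lagrange}, that $f$ modulo $p$ is a function on $X_m$.

The resulting map from $L/pL$ to the space of functions $X_m\to\F_q$ is injective by the definition of $L$. It is equivariant because $cz+e\equiv1\pmod p$. Finally, the functions on the orbit of a point $z\in X_m$ embed in $R_m\otimes\F_q$ by $f\mapsto(g\mapsto f(gz))$, and there are at most two orbits by (\ref{orbits}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

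Fix a field isomorphism $\C\simeq\overline\Q_p$. It carries the $\sigma_i$ to the $n$ embeddings of $F$ in $\Q_p$, and we number the $\p_i$ accordingly. A matrix algebra has only one simple module, so $\rho_d$ becomes the extension of scalars of
\[
V_d=\bigotimes_{i=1}^n\Sym^{d_i}(\Q_p^2)\circ\iota_i.
\]
Restriction to a subgroup $\Delta$ of finite index is injective on cohomology in characteristic $0$. Lemma \ref{leftexact} therefore gives, for any such $\Delta$ and any $\gamma\in\Delta$,
\begin{equation}\label{start}
\dim H^1(\Gamma,\rho_d)\le\dim H^1(\Delta,V_d)\le h(V_d).
\end{equation}

By symmetry, we may assume that $k=d_1$ is the largest weight. Choose $s\ge2$ so that the closure of $\iota_1(\Gamma(p))$ contains $G=G_s$, and let $\Delta=\Gamma(p\p_1^{s-1})$. Then $\iota_1(\Delta)$ is dense in $G$, and $\Delta_m=\Gamma(p\p_1^{m-1})$. Fix $\gamma\in\Delta$ with $\iota_1(\gamma)\notin G_{s+1}$. None of these choices depends on the size of the weights. By (\ref{hyp}) and proposition \ref{tower}, we have $h(R_m)\ll p^{2m}$.

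Let $m\ge s$ be minimal with $p^{3(m-s)}>k$, so that $p^{3m}\ll k+1$, and let $L$ be the lattice of proposition \ref{lattice}. Put
\[
W=\bigotimes_{i\ge2}\Sym^{d_i}(\Z_p^2)\circ\iota_i,
\]
which has rank $D/(k+1)$. Since $\Delta\subset\Gamma(p)$, it acts trivially on $W/pW$. So $L\otimes W$ is a lattice in $V_d\otimes K$ whose reduction is a sum of $D/(k+1)$ copies of $L/pL$. By (\ref{reduce}) and proposition \ref{lattice},
\[
h(V_d)\le\frac{D}{k+1}\,h(L/pL)\le\frac{2D}{k+1}\,h(R_m)\ll\frac{D\,p^{2m}}{k+1}\ll\frac{D}{(k+1)^{1/3}}.
\]
Together with (\ref{start}) and the inequality $D\le(k+1)^n$, this proves the theorem. \qed

\section{The Unconditional Bound}\label{uncond}

We now prove theorem \ref{sharp}. Take any prime $p$ that splits completely in $F$ and is prime to the discriminant of $A$. Choose $s\ge2$ so that the closure of $\Gamma$ in $SL(2,\Z_p)^n$ contains $\GG=G_s^n$. Put $\GG_m=G_m^n$, and let $\Lambda=\Z_p\llbracket\GG\rrbracket$ be the ring of $\Z_p$-valued measures on $\GG$.

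As in \cite{Fu,GS}, the theorem reduces to an estimate for a single element of $\Lambda$. We also borrow from Fu the use of compactness of the space of $p$-adic weights. The first step of the proof below is a form of the faithfulness theorem of Ardakov and Wadsley \cite{AW} and of \cite{Fu}, which the cubic point reduces to a few lines. The last step imitates Strassmann's theorem on zeros of $p$-adic power series.

\subsection{Kernels of Measures}

\begin{prop}\label{kernel}
If $\mu\in\Lambda$ is nonzero, then $\dim\ker(\mu|V_d)\ll_\mu D/\min_i(d_i+1)$.
\end{prop}

\begin{proof}
We may assume that $\mu\notin p\Lambda$. Let $T$ be the $p$-adic completion of $\Z_p[z_1,\ldots,z_n]$. For $g=(g_i)\in\GG$, let $(c_i,e_i)$ be the bottom row of $g_i$, and put
\[
j_i=c_iz_i+e_i\in1+p^2T,\qquad u_i=g_iz_i-z_i\in p^2T.
\]
Realise $V_d$ on the polynomials of degree at most $d_i$ in $z_i$, so that $g^{-1}f=j^df(z+u)$ in multi-index notation. After replacing $\mu$ by its image under $g\mapsto g^{-1}$, Taylor's formula shows that the operator to be studied is
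\[
Pf=\sum_\alpha b_\alpha(d)\,\partial^\alpha f,\qquad b_\alpha(d)=\int_\GG j^d\,\frac{u^\alpha}{\alpha!}\,d\mu(g)\in p^{|\alpha|}T.
\]
The coefficients $b_\alpha(d)$ make sense for all $d\in\Z_p^n$, and modulo $p^t$ they depend only on $d$ modulo $p^t$.

\emph{Step 1: for each $d\in\Z_p^n$, some $b_\alpha(d)$ is nonzero.} Suppose not, and evaluate at $\Theta=(\theta,\ldots,\theta)$. Taking linear combinations gives
\[
\int_\GG j^d(\Theta)f(g\Theta)\,d\mu(g)=0\qquad\text{for all }f\in K[z_1,\ldots,z_n].
\]
Let $H_m\subset\GG$ be the stabiliser of $\Theta$ modulo $p^m$. Taking $f=\prod_i\ell_{y_i}(z_i)$ and using lemma \ref{lagrange}, we find that $\mu(gH_m)\equiv0\pmod p$ for all $g$ and $m$. By section \ref{cubic}, the $H_m$ are decreasing open subgroups with trivial intersection. Hence $\mu\in p\Lambda$, a contradiction.

\emph{Step 2: the order of $P$ modulo $p$ is bounded.} Given $d$, let $t$ be maximal such that every $b_\alpha(d)$ lies in $p^tT$, and write $b_\alpha'=p^{-t}b_\alpha(d)$. Only finitely many $b'_\alpha$ are nonzero modulo $p$. Let $\beta=\beta(d)$ be the lexicographically largest index of one of these. Both $t$ and $\beta$ are unchanged if $d$ is altered by a multiple of $p^{t+1}$. So $\beta$ is locally constant on the compact space $\Z_p^n$, and hence bounded.

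\emph{Step 3: counting solutions.} Fix $d\in\Z_{\ge0}^n$. The reduction of $b'_\beta$ is a nonzero polynomial over $\F_p$. We may therefore choose a finite unramified extension $\OO'$ of $\Z_p$ and a point $w\in\OO'^n$ such that $b'_\beta(w)$ is a unit. Extend scalars to $\OO'$, and use the numbers $f_\alpha=\partial^\alpha f(w)$, for $0\le\alpha_i\le d_i$, as coordinates on $V_d$. Let $\mathcal L$ be the lattice on which they are all integral. For $f\in\mathcal L\setminus p\mathcal L$, let $\nu=\nu(f)$ be the lexicographically smallest index for which $f_\nu$ is a unit.

Suppose that $\nu_i\ge\beta_i$ for all $i$. By the Leibniz rule,
\[
p^{-t}\,\partial^{\nu-\beta}(Pf)(w)=\sum_{\alpha,\lambda}\binom{\nu-\beta}{\lambda}\,\partial^\lambda b'_\alpha(w)\,f_{\nu+(\alpha-\beta)-\lambda}.
\]
If $\alpha$ is lexicographically larger than $\beta$, then $p$ divides $\partial^\lambda b'_\alpha(w)$. In every other term with $(\alpha,\lambda)\ne(\beta,0)$, the index of $f$ is lexicographically smaller than $\nu$, so $p$ divides the last factor. The sum is thus congruent to the unit $b'_\beta(w)f_\nu$, and $Pf\ne0$.

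Consequently, every $f\in\ker P$ that lies in $\mathcal L\setminus p\mathcal L$ has $\nu_i(f)<\beta_i$ for some $i$. The image of $\mathcal L\cap\ker P$ in $\mathcal L/p\mathcal L$ has dimension $\dim\ker P$. Putting a basis of it in echelon form shows that this is the number of values taken by $\nu$ on it. Therefore
\[
\dim\ker P\le\sum_{i=1}^n\beta_i\,\frac{D}{d_i+1},
\]
and step 2 completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $\Delta$ and $\Delta_m$ be the preimages of $\GG$ and $\GG_m$ in $\Gamma$. The group $\Delta$ is torsion free and dense in $\GG$, and $\bigcap_m\Delta_m=1$. We use two standard results on the level aspect.
\begin{itemize}
\item[(a)] A hyperbolic $3$-manifold of finite volume has vanishing $L^2$-Betti numbers \cite{LL}. By L\"uck's approximation theorem \cite{Lu}, it follows that $\dim H^1(\Delta_m,\Q)=o(|\GG:\GG_m|)$.
\item[(b)] The ring $\Lambda$ is a Noetherian domain. If $M$ is a finitely generated $\Lambda$-module of rank $r$, then the $\Z_p$-rank of $M_{\GG_m}$ is $(r+o(1))\,|\GG:\GG_m|$. This is Harris's theorem \cite{Ha}; see \cite[Theorem 2.1]{BLLS}.
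\end{itemize}

Define $N$ and $h$ using some $\gamma\in\Delta$ with $\iota_1(\gamma)\notin G_{s+1}$, and put $M=\Lambda\otimes_{\Z[\Delta]}N$. As in proposition \ref{tower}, the $\Z_p$-rank of $M_{\GG_m}$ equals $h(\Q_p[\GG/\GG_m])$. The order of $\gamma$ in $\GG/\GG_m$ tends to infinity, so Shapiro's lemma, lemma \ref{leftexact} and (a) show that this rank is $o(|\GG:\GG_m|)$. By (b), $M$ has rank $0$. It therefore has finitely many generators, which are killed by nonzero elements $\mu_1,\ldots,\mu_l$ of $\Lambda$ respectively. Evaluating homomorphisms on these generators gives
\[
h(V_d)=\dim\Hom_\Lambda(M,V_d)\le\sum_{i=1}^l\dim\ker(\mu_i|V_d).
\]
The theorem follows from (\ref{start}) and proposition \ref{kernel}. \qed

\end{document}
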